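# Thermodynamic efficiency of interactions in Ising ferromagnets: an optimal bound and divergence in every dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** The thermodynamic efficiency of interactions is the entropy change of a system per unit of work spent on its control parameters. It is known to diverge at the critical point of the Curie–Weiss model. We determine how large it can be in any Ising ferromagnet. For field protocols in a reduced field $h\le 1/2$, we compute its exact supremum over all networks and coupling strengths. This supremum exceeds the Curie–Weiss peak by at most one and grows as $(2/9)^{1/3}h^{-2/3}$. In zero field the efficiency is at most $1+\langle M^2\rangle^{1/3}$, where $M$ is the total spin. Coupling protocols obey the $h^{-2/3}$ bound up to a logarithmic factor. We also prove that the field efficiency of the nearest-neighbour Ising model diverges at the critical point in every dimension $d\ge2$, along every path of approach, at a power-law rate.

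---

A self-organizing system acquires order from interactions among its components, while its environment acts on it only through a few control parameters [1]. Changing these parameters costs or releases work. The ratio of the resulting entropy change to this work is the thermodynamic efficiency of interactions. It has been found to peak at the transitions of models of collective motion, urban growth and contagion [2–4].

Nigmatullin and Prokopenko [5] derived this efficiency for the Curie–Weiss model and showed that it diverges as the inverse distance to the critical point. Their argument for more general systems assumes a power law for the order parameter and differentiates it. Chen and Prokopenko [6] treated the square lattice and proposed a *principle of super-efficiency*, according to which collective systems are most efficient at criticality. Later work expressed the efficiency through covariances for several control parameters [7] and considered nonequilibrium steady states [8].

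These studies leave two questions open. The first is whether a suitably designed network of interactions can be much more efficient than the fully connected one. The second is whether the divergence can be established, for all ways of approaching the critical point, in models with no exact solution.

In this study we answer both questions for Ising ferromagnets. We first prove an inequality between entropy and energy that holds on every network and is an equality for the Curie–Weiss model. It yields the optimal bound on the efficiency of field protocols (Theorem 1) and a nearly optimal bound for coupling protocols (Theorem 2). We then prove the divergence on the hypercubic lattice, including the three-dimensional case (Theorem 3).

## I. Framework

Consider spins $\sigma_x=\pm1$ on a finite set $V$, with Gibbs weight

$$
\exp\Big(\sum_{\{x,y\}}K_{xy}\sigma_x\sigma_y+\sum_x h_x\sigma_x\Big).
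$$

Here $K_{xy}=J_{xy}/\theta$, $h_x=\mu B_x/\theta$ and $\theta=k_BT$. The system is a *ferromagnet* if all $K_{xy}$ and $h_x$ are nonnegative. We assume nothing about degrees, symmetry or the size of the couplings. By Griffiths' inequalities [9], spin products have nonnegative covariances, so their expectations increase with every parameter. In particular, $m_x=\langle\sigma_x\rangle\ge\tanh h_x$.

Cooling rescales all parameters together, so it is generated by

$$
\mathcal D=-\theta\,\partial_\theta=\sum K_{xy}\frac{\partial}{\partial K_{xy}}+\sum h_x\frac{\partial}{\partial h_x}.
$$

A quasi-static protocol applies infinitesimal increments $\delta K_{xy},\delta h_x\ge0$. Let $\psi=\sum\delta K_{xy}\langle\sigma_x\sigma_y\rangle+\sum\delta h_x\,m_x$. The work is $\delta W=-\theta\psi$, and the Maxwell relation gives $\delta S=-k_B\mathcal D\psi$, with the increments held fixed. We multiply the efficiency of [5] by $\theta$ to make it dimensionless:

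$$
\eta=\frac{\theta}{k_B}\frac{\delta S}{\delta W}=\frac{\mathcal D\psi}{\psi}.\tag{1}
$$

Thus $\eta$ is a weighted average of the quantities

$$
\eta_x=\mathcal D\ln m_x,\qquad \eta_{xy}=\mathcal D\ln\langle\sigma_x\sigma_y\rangle .
$$

A *field protocol* involves only the $\eta_x$, and a *coupling protocol* only the $\eta_{xy}$.

The Curie–Weiss model, with $n\to\infty$ spins and $K_{xy}=K/n$, serves as the benchmark. Its effective field $u=\operatorname{artanh}m$ solves $u=h+Km$, so $\mathcal Du=u+(u-h)\eta$. Also $\eta=2\mathcal Du/\sinh 2u$. Therefore

$$
\eta_{\rm CW}=\frac{u}{h+\phi(u)},\qquad \phi(u)=\tfrac12\sinh 2u-u.\tag{2}
$$

Define

$$
\Lambda(h)=\max_{u>0}\frac{u}{h+\phi(u)}\le\Big(\frac29\Big)^{1/3}h^{-2/3}.\tag{3}
$$

The inequality follows from $\phi(u)\ge 2u^3/3$, and the ratio of its two sides tends to one as $h\to0$.

The maximizer in (3) solves $u\cosh2u-\frac12\sinh2u=h$. The left side is increasing, and is smaller than $u$ for $0<u\le1/2$. Hence the maximizer exceeds $h$ when $h\le1/2$. Since $u$ covers $[h,\infty)$ as $K$ varies, $\Lambda(h)$ is then exactly the peak efficiency of the Curie–Weiss model in the field $h$.

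For general ferromagnets, the Griffiths–Hurst–Sherman (GHS) inequality [10] gives a bound of order $1/h$, with a constant that grows with the total coupling at a site. To improve on it, we compare the two states obtained by fixing one spin.

Choose a site $o$, and put $U=V\setminus\{o\}$ and $a_y=K_{oy}$. Given $\sigma_o=\pm1$, the spins in $U$ have the Ising law $P^\pm$ with fields $f_y^\pm=h_y\pm a_y$. Write $Z^\pm$, $s^\pm$ and $m_y^\pm$ for its partition function, Shannon entropy and magnetizations. Define

$$
\begin{aligned}
X&=s^--s^+,\\
Y&=\sum_{\{y,z\}\subset U}K_{yz}\big(\langle\sigma_y\sigma_z\rangle^+-\langle\sigma_y\sigma_z\rangle^-\big)+\sum_{y\in U}a_y(m_y^++m_y^-),\\
N&=\tfrac12\sum_{y\in U}(m_y^+-m_y^-).
\end{aligned}
$$

These measure the differences in entropy, interaction energy and magnetization between the two states.

The effective field at $o$ is $u=\operatorname{artanh}m_o=h_o+\frac12\ln(Z^+/Z^-)$. Differentiating, and using $s^\pm=\ln Z^\pm-\mathcal D\ln Z^\pm$, gives

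$$
X=2(\mathcal Du-u),\qquad Y-X=2\Big(u-\sum_{x\in V}h_x\frac{\partial u}{\partial h_x}\Big),\qquad N=\sum_{y\in U}\frac{\partial u}{\partial h_y}.\tag{4}
$$

Griffiths' inequalities also give

$$
m_y^++m_y^-=2\,\partial u/\partial a_y\ge0.\tag{5}
$$

**Lemma.** *Suppose that $\sinh w+\kappa\ge cw$ for all $w\ge0$. Then every ferromagnet satisfies*

$$
Y+\kappa N\ge cX.\tag{6}
$$

The proof weakens one coupling $a_y$ while raising $h_y$. The rates are chosen so that both laws $P^\pm$ change by mixing in their conditional laws at $y$. It borrows from disagreement percolation [11] and from the negative-fields localization of Chen and Eldan [12]. For independent percolation, derivative bounds based on likelihood ratios and relative entropy appear in [13].

*Proof.* Let $\Phi=Y+\kappa N-cX$. We use induction on $|U|$ and, for fixed $|U|$, on the number of nonzero $a_y$. If all $a_y$ vanish, then $X=Y=N=0$.

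Otherwise, choose $y$ with $a_y>0$, and set

$$
p=P^+(\sigma_y=+1),\qquad r=P^-(\sigma_y=-1).
$$

Replace $a_y$ by a variable $\alpha\in[0,a_y]$. Let $h_y$ depend on $\alpha$ through

$$
\frac{dh_y}{d\alpha}=-\frac{|p-r|}{p+r},
$$

taking its original value at $\alpha=a_y$. The right side is bounded and locally Lipschitz, so the solution exists on the whole interval. As $\alpha$ decreases, $h_y$ does not decrease, so the system remains a ferromagnet. By (5), $p-r=(m_y^++m_y^-)/2\ge0$ throughout. With $\rho=4pr/(p+r)$, we obtain

$$
\frac{df_y^+}{d\alpha}=\frac{\rho}{2p},\qquad \frac{df_y^-}{d\alpha}=-\frac{\rho}{2r}.\tag{7}
$$

Let $\hat P^+=P^+(\cdot\mid\sigma_y=+1)$ and $\hat P^-=P^-(\cdot\mid\sigma_y=-1)$. On $U\setminus\{y\}$, these laws form a pair of the same type, with $a_z$ replaced by $a_z+K_{yz}$. Hats will denote the quantities of this smaller system.

For a fixed function $F$ of the spins,

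$$
\operatorname{Cov}^+(\sigma_y,F)=2p\big(\hat E^+F-E^+F\big),\qquad
\operatorname{Cov}^-(\sigma_y,F)=-2r\big(\hat E^-F-E^-F\big).
$$

Equation (7) therefore gives

$$
\frac{d}{d\alpha}E^\pm F=\rho\big(\hat E^\pm F-E^\pm F\big).\tag{8}
$$

For the entropies we use $\partial s^\pm/\partial f_y^\pm=-\operatorname{Cov}^\pm(\sigma_y,\ln P^\pm)$. Since $\hat E^+\ln P^+=\ln p-\hat s^+$ and $\hat E^-\ln P^-=\ln r-\hat s^-$,

$$
\frac{ds^+}{d\alpha}=\rho(\hat s^+-s^+-\ln p),\qquad
\frac{ds^-}{d\alpha}=\rho(\hat s^--s^--\ln r).
$$

Put $w=\ln(p/r)\ge0$. We claim that

$$
\begin{aligned}
dX/d\alpha&=\rho\,(\hat X-X+w),\\
dN/d\alpha&=\rho\,(\hat N-N+1),\\
dY/d\alpha&=\rho\,(\hat Y-Y+\sinh w).
\end{aligned}\tag{9}
$$

The first line follows from the entropy derivatives. The second follows from (8), because $\sigma_y$ takes opposite values under $\hat P^+$ and $\hat P^-$.

For the third line, evaluate the expression defining $Y$ under $\hat P^\pm$. Each bond $\{y,z\}$ contributes $K_{yz}(\hat m_z^++\hat m_z^-)$, and the term containing $\alpha$ vanishes. The result is $\hat Y$. The explicit dependence of $Y$ on $\alpha$ adds $m_y^++m_y^-=2(p-r)=\rho\sinh w$.

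The induction hypothesis gives $\hat\Phi\ge0$, so

$$
\frac{d\Phi}{d\alpha}=\rho\big(\hat\Phi-\Phi+\sinh w+\kappa-cw\big)\ge-\rho\,\Phi.
$$

At $\alpha=0$ there is one fewer nonzero coupling to $o$, so $\Phi\ge0$ there. The differential inequality preserves this sign up to $\alpha=a_y$. ∎

When $N>0$ and $X\ge0$, optimizing (6) over $c$ and $\kappa$ gives $Y\ge N\sinh(X/N)$. The Curie–Weiss model has $X=2uN$ and $Y=N\sinh2u$, so it attains equality at every temperature.

## II. Arbitrary ferromagnetic networks

### A. Varying external field, $B$

**Theorem 1.** *Consider any ferromagnet with $h_x\ge h>0$ at every site. Each effective field $u=\operatorname{artanh}m_o$ satisfies*

$$
\mathcal Du\le u+\Lambda(h)(u-h).\tag{10}
$$

*Consequently, every field protocol has*

$$
\eta\le\eta^*(h):=\max_{u\ge h}\frac{2\,[u+\Lambda(h)(u-h)]}{\sinh2u}\le1+\Lambda(h).\tag{11}
$$

*For $h\le1/2$, the supremum of $\eta$ over all such ferromagnets and field protocols is exactly $\eta^*(h)$, and $\Lambda(h)\le\eta^*(h)\le1+\Lambda(h)$.*

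*Proof.* Write $\Lambda=\Lambda(h)$. Applying (3) at $u=w/2$ gives $\sinh w+2h\ge(1+1/\Lambda)w$. The Lemma then gives

$$
X/\Lambda\le Y-X+2hN.
$$

We have $\partial u/\partial h_o=1$ and $\partial u/\partial h_y\ge0$, so (4) implies $Y-X\le2(u-h-hN)$. Hence $X\le2\Lambda(u-h)$, which is (10).

Since $\eta_o=2\mathcal Du/\sinh2u$ and $u\ge h$, each $\eta_o$ is at most $\eta^*(h)$. The same holds for their weighted averages. The last inequality in (11) follows from $\sinh 2u\ge2u$.

For optimality, let $h\le1/2$. Take a Curie–Weiss system of $n$ spins in the field $h$, with $K$ chosen so that $\eta_{\rm CW}=\Lambda$. Add a spin $o$ in the same field, coupled to each other spin with strength $a/n$. If $m_n(K,h)$ is the magnetization of the original system, then

$$
u=h+\frac a2\int_{-1}^1m_n(K,h+sa/n)\,ds.
$$

For $h>0$, the Curie–Weiss free energy has a unique nondegenerate global minimum. By Laplace's method, $m_n$ and its first derivatives converge locally uniformly to $m$ and its derivatives. Thus

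$$
u\to h+am,\qquad \mathcal Du\to h+am+am\Lambda .
$$

This is equality in (10). Varying $a\ge0$ produces every value $u\ge h$, so the protocol that changes only $h_o$ approaches $\eta^*(h)$. The uniform protocol in the Curie–Weiss model gives $\eta^*(h)\ge\Lambda$. ∎

In a weak field the Curie–Weiss peak is large, and no choice of network can raise it by more than one.

As $h\to0$, the efficiency of a finite system is limited by its size instead. Let $M=\sum_x\sigma_x$, and let $\langle\cdot\rangle_0$ denote the zero-field expectation.

**Corollary.** *For a ferromagnet of $n$ spins in a uniform field $h$, every field protocol satisfies*

$$
\lim_{h\to0}\eta\le1+\langle M^2\rangle_0^{1/3}\le1+n^{2/3}.\tag{12}
$$

*Proof.* Put $\chi_o=\langle\sigma_oM\rangle_0$ and $Q=\langle M^2\rangle_0$. Then

$$
m_o=\chi_oh+\tfrac16\big(\langle\sigma_oM^3\rangle_0-3\chi_oQ\big)h^3+O(h^5).
$$

Griffiths' inequality gives $\langle\sigma_oM^3\rangle_0\ge\chi_oQ$. The cubic coefficient of $u$ is therefore at least $-\chi_oQ/3$. By (4),

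$$
X=2h\,\mathcal D\chi_o+O(h^3),\qquad Y-X\le\tfrac43\chi_oQh^3+O(h^5),\qquad N=\chi_o-1+O(h^2).
$$

For $s>0$, the arithmetic–geometric mean inequality gives $w^3+2(sh)^3\ge3(sh)^2w$. Since $\sinh w\ge w+w^3/6$, the Lemma applies with $c=1+s^2h^2/2$ and $\kappa=s^3h^3/3$. Dividing by $h^3$ and letting $h\to0$ yields

$$
s^2\,\mathcal D\ln\chi_o\le\tfrac13(4Q+s^3).
$$

The choice $s=2Q^{1/3}$ gives $\mathcal D\ln\chi_o\le Q^{1/3}$. Finally, $\eta_o\to1+\mathcal D\ln\chi_o$. ∎

The power $1/3$ cannot be lowered. In the critical Curie–Weiss model, $M/n^{3/4}$ converges with its moments to a law with a density [14]. Hence $Q$ is of order $n^{3/2}$, and the uniform protocol has $\eta=1+\operatorname{Var}(M^2)/(2nQ)$, which is of order $n^{1/2}$.

### B. Varying coupling strength, $J$

Theorem 1 holds on every subnetwork. This lets us transfer it to pair correlations.

**Theorem 2.** *In any ferromagnet with $h_x\ge h>0$ at every site, all pairs $x\ne y$ satisfy*

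$$
\eta_{xy}\le2\,\big(2+\Lambda(h)\big)\big(1+2\ln\coth h\big).\tag{13}
$$

*The same bound holds for every protocol in (1), including those that change fields and couplings together.*

As $h\to0$, the bound is of order $h^{-2/3}\ln(1/h)$. In the Curie–Weiss limit $\langle\sigma_x\sigma_y\rangle=m^2$, so the coupling protocol peaks at $2\Lambda(h)$. The power of $h$ is therefore optimal.

*Proof.* We use the random-current expansion [10, 15]. Add a vertex $g$ with $\sigma_g=1$ and $K_{xg}=h_x$. For a multigraph $\omega$ on $V\cup\{g\}$, let $\omega_e$ be its edge multiplicities and $\partial\omega$ its set of odd-degree vertices. Let $\nu(\omega)$ be the dimension of its cycle space.

Expanding the exponentials gives $\langle\sigma_x\sigma_y\rangle=Z_{xy}/Z_\emptyset$ for distinct $x,y\in V\cup\{g\}$. Here $Z_{xy}$ and $Z_\emptyset$ sum $\prod_eK_e^{\omega_e}/\omega_e!$ over multigraphs with $\partial\omega=\{x,y\}$ and $\partial\omega=\emptyset$, respectively. Superposing the two multigraphs in the product $Z_{xy}Z_\emptyset$ gives

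$$
Z_{xy}Z_\emptyset=\sum_{\partial\omega=\{x,y\}}2^{\nu(\omega)}\prod_e\frac{K_e^{\omega_e}}{\omega_e!}.\tag{14}
$$

The factor $2^{\nu(\omega)}$ counts the even subgraphs that can serve as the second multigraph. Let $\mathbb P^{xy}$ be the probability law with these weights.

A uniformly chosen even subgraph contains an edge with probability $1/2$ if that edge lies on a cycle. It never contains a *bridge*, that is, an edge on no cycle. The operator $\mathcal D$ multiplies each term of the expansion by its number of edges. It follows that

$$
\mathcal D\ln\langle\sigma_x\sigma_y\rangle=\mathbb E^{xy}\mathcal B,\tag{15}
$$

where $\mathcal B$ is the number of bridges. By parity, every bridge separates $x$ from $y$, so the bridges can be ordered starting from $x$.

Fix $x\in V$. Let $\mathcal B_x$ count the bridges whose $x$-side does not contain $g$. These form an initial segment of the ordering.

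Suppose that $\mathcal B_x\ge k$. Let $S$ be the vertex set of the $x$-side of the $k$th bridge, and let $v$ be the endpoint of that bridge outside $S$. The weight (14) factorizes over $S$, the bridge and the complement of $S$. On the complement, the only constraint is that the odd vertices are $\{v\}\triangle\{y\}$. Therefore

$$
\langle\sigma_x\sigma_y\rangle\,\mathbb P^{xy}(\mathcal B_x\ge k)=\sum_{S\subset V,\ y\notin S}\ \sum_{v\notin S}A_k(S,v)\,\langle\sigma_v\sigma_y\rangle_{V\setminus S},\tag{16}
$$

where $A_k(S,v)\ge0$ does not depend on $y$. The subscript denotes the ferromagnet with the spins in $S$ deleted.

First take $y=g$, so that $\mathcal B_x=\mathcal B$, and put $L=1+\Lambda(h)$. Given $S$ and $v$, the expected number of later bridges is $\mathcal D\ln\langle\sigma_v\rangle_{V\setminus S}$. This is at most $L$ by Theorem 1, and it is zero if $v=g$.

Set $T_k=\mathbb E^{xg}(\mathcal B-k)_+$. Then $T_0\le L$ and, for $k\ge1$,

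$$
T_k\le L\,\mathbb P^{xg}(\mathcal B\ge k)=L(T_{k-1}-T_k).
$$

Iterating, as in Khasminskii's lemma, gives $T_k\le Le^{-k/(L+1)}$.

Now take $y\in V$. We have

$$
\langle\sigma_v\sigma_y\rangle_{V\setminus S}\le1\le\coth h\,\langle\sigma_v\rangle_{V\setminus S},\qquad \langle\sigma_x\sigma_y\rangle\ge m_x\tanh h.
$$

Comparing (16) for the targets $y$ and $g$ yields

$$
\mathbb P^{xy}(\mathcal B_x\ge k)\le\coth^2h\;\mathbb P^{xg}(\mathcal B\ge k).
$$

Thus $\mathbb E^{xy}\mathcal B_x\le k+T_k\coth^2h$ for every $k$. Choosing $k=\lceil2(L+1)\ln\coth h\rceil$ gives

$$
\mathbb E^{xy}\mathcal B_x\le(L+1)(1+2\ln\coth h).
$$

At least one side of each bridge avoids $g$, so $\mathcal B\le\mathcal B_x+\mathcal B_y$. Equation (15) now proves (13). The bound (11) is smaller than (13), so all weighted averages of the $\eta_x$ and $\eta_{xy}$ satisfy (13). ∎

## III. Example: Ising model on the hypercubic lattice

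Consider the nearest-neighbour model on $\mathbb Z^d$, $d\ge2$, with coupling $K$, critical coupling $K_c$ and uniform field $h>0$. Let $m(K,h)$ be its magnetization. Put $\chi=\partial_hm$, $m_c(h)=m(K_c,h)$ and $\eta=\mathcal D\ln m$. Below, $c$ and $C$ are positive constants depending only on $d$.

For $h>0$, $m$ is smooth in $(K,h)$ and is the limit of the magnetizations on finite tori [16]. We use the following known results.

**(a)** The GHS inequality [10] gives $\partial_Km\le2d\,m\chi$, $h\chi\le m$ and $\chi(K,h)\le\chi(K,0^+)$.

**(b)** Aizenman, Barsky and Fernández [17] proved that

$$
m\le h\chi+m^3+m^2\mathcal Dm,
$$

and that $m_c(h)\ge ch^{1/3}$ for $h\le1$.

**(c)** The transition is continuous: $m_c(h)\to0$ as $h\to0$ [18, 19]. Moreover, $m_c(h)\le Ch^b$ for $h\le1$, with the following exponents.

| Dimension | Exponent $b$ | Source |
|---|---|---|
| $d=2$ | $1/15$ | [20] |
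| $d=3$ | some $b>0$ | preprint [21], Corollary 1.3 |
| $d=4$ | any fixed $b<1/3$, with $C$ depending on $b$ | [19] |
| $d\ge5$ | $1/3$ | [19] |

**(d)** The susceptibility $\chi(K,0^+)$ is finite for $K\ne K_c$ [17, 22]. For $d\ge5$ and $K<K_c$, it is at most $C/(K_c-K)$ [15].

**(e)** On a finite torus, all zeros of the partition function in $h$ are imaginary [23].

The differential inequalities in (a), (b) and (11) are linear in the first derivatives of powers of $m$ or of $\ln m$. They pass from tori to $\mathbb Z^d$ as inequalities between distributions, and then hold pointwise by smoothness.

We measure the distance to the critical point by

$$
\ell=|K-K_c|+h^{2/3}.
$$

**Theorem 3.** *Let $d\ge2$.*

*(i) For all $h>0$ and $K$ with $\ell$ sufficiently small,*

$$
\eta\ge\frac1{2\,m_c(C\ell)^2}-1\qquad\text{and}\qquad\eta\ge c\,\ell^{-2b/(1-b)}.\tag{17}
$$

*In particular, $\eta\to\infty$ along every path to $(K_c,0)$.*

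*(ii) For each fixed $K\ne K_c$, $\eta$ is bounded uniformly in $h>0$.*

*(iii) For $d\ge5$ and small $\ell$, we have $\eta\ge c/\ell$. If also $K\le K_c+h^{2/3}$, then $\eta\le C/\ell$. As $h\to0$, the peak $\sup_K\eta$ is of exact order $h^{-2/3}$.*

The first bound in (17), and hence the divergence itself, does not use [21]. On the two halves of the axis $h=0^+$, divergence can already be read off from [17] and [24]. Those works and [19] also contain the corresponding high-dimensional estimates in parts of the phase diagram. The proof below uses the Lee–Yang theorem to treat the whole neighbourhood of the critical point at once.

*Proof.* Regard $R=h/m$ as a function of $z=h^2$. On a torus of $n$ sites, (e) and Hadamard factorization give

$$
\frac1R=G(z)=\frac2n\sum_j\frac1{z+\vartheta_j^2},
$$

where $\pm i\vartheta_j$ are the zeros. The Cauchy–Schwarz inequality gives $GG''\ge2(G')^2$. Hence $R$ is increasing and concave in $z$. Both properties survive in the infinite-volume limit.

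A direct calculation gives $(m-h\chi)/m^3=d(R^2)/dz$, so (b) reads

$$
\eta\ge2R\,R'-1.
$$

Since $R\ge h$, there is a field $h_*>h$ at which $R$ has doubled. Put $m_*=m(K,h_*)$, so that $h_*=2Rm_*$. Concavity gives $R'\ge R/h_*^2$. Therefore

$$
\eta\ge\frac1{2m_*^2}-1.\tag{18}
$$

To estimate $m_*$ we use the extrapolation principle of [19]. For $K_1\le K_2$ and $\bar m=m(K_2,h)$, it states that

$$
\bar m\le m\big(K_1,\;h+2d(K_2-K_1)\bar m\big).\tag{19}
$$

Indeed, by (a), the function $F(s)=m(K_2-s,h+2d\bar ms)-\bar m$ satisfies $F(0)=0$ and $F'\ge-2d\chi F$. It therefore stays nonnegative.

We next show that $R\le C\ell$. For $K\ge K_c$, (b) gives $R\le h/m_c(h)\le Ch^{2/3}$. For $K<K_c$, put $h_1=h+2d(K_c-K)m_c(h)$. Equation (19) gives $m(K,h_1)\ge m_c(h)$. Since $R$ increases with the field,

$$
R\le\frac{h_1}{m(K,h_1)}\le\frac h{m_c(h)}+2d(K_c-K)\le C\ell.
$$

Now use monotonicity in $K$ if $K\le K_c$, and (19) at the field $h_*$ if $K>K_c$. In both cases,

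$$
m_*\le m_c\big(h_*+2d|K-K_c|\,m_*\big)\le m_c(C\ell\,m_*).
$$

Since $m_*\le1$, this gives $m_*\le m_c(C\ell)$. With (c), it also gives $m_*\le C\ell^{b/(1-b)}$. Substitution into (18) proves (i).

By (a), $\eta\le1+2dK\chi(K,0^+)$. Together with (d), this proves (ii).

For $d\ge5$, taking $b=1/3$ in (17) gives $\eta\ge c/\ell$. Theorem 1 gives $\eta\le Ch^{-2/3}$ for all $K$ and $h\le1$. For $K<K_c$, (a) and (d) also give $\eta\le C/(K_c-K)$. These bounds prove (iii). ∎

The coupling protocol behaves differently on a lattice. Its work is proportional to $\langle\sigma_x\sigma_y\rangle$ for neighbouring sites, which does not vanish at $K_c$. In zero field its efficiency is therefore comparable to the specific heat near $K_c$. This stays bounded as $K\uparrow K_c$ for $d\ge5$ [25] and diverges logarithmically for $d=2$ [26]. With definition (1), the zero-field coupling protocol on the square lattice thus has a logarithmic singularity, rather than the inverse-distance law stated in [6].

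## IV. Conclusions

We have determined the largest thermodynamic efficiency of interactions that a field protocol can achieve in an Ising ferromagnet. For $h\le1/2$ it equals $\eta^*(h)$, which lies within one of the Curie–Weiss peak. The fully connected model studied in [5] is therefore asymptotically the most efficient of all ferromagnetic networks in a weak field. Protocols that also change the couplings can gain at most a logarithmic factor.

We have also proved the principle of super-efficiency for the field protocol on $\mathbb Z^d$, $d\ge2$, in the following form. The critical coupling is the only one at which the efficiency is unbounded, and the efficiency diverges there along every path. For $d\ge5$, its peak has the optimal order $h^{-2/3}$.

Several questions remain open. In three dimensions we obtain a power-law divergence, but not the expected exponent one in $|T-T_c|$. We do not know whether the logarithm in (13) is necessary, or what the best power of $n$ in (12) is; it lies between $1/2$ and $2/3$. All our results concern quasi-static protocols, and corresponding bounds at finite driving speed remain to be found.

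## References

[1] H. Haken, *Information and Self-Organization* (Springer, 1988).

[2] E. Crosato, R. E. Spinney, R. Nigmatullin, J. T. Lizier and M. Prokopenko, Phys. Rev. E **97**, 012120 (2018).

[3] E. Crosato, R. Nigmatullin and M. Prokopenko, R. Soc. Open Sci. **5**, 180863 (2018).

[4] N. Harding, R. Nigmatullin and M. Prokopenko, Interface Focus **8**, 20180036 (2018).

[5] R. Nigmatullin and M. Prokopenko, Entropy **23**, 757 (2021); arXiv:1912.08948.

[6] Q. Chen and M. Prokopenko, R. Soc. Open Sci. **12**, 241655 (2025); arXiv:2409.15668.

[7] Q. Chen, N. Ay and M. Prokopenko, J. Phys. Complex. **7**, 025002 (2026); arXiv:2509.10102.

[8] Q. Chen and M. Prokopenko, arXiv:2605.04508.

[9] R. B. Griffiths, J. Math. Phys. **8**, 478 and 484 (1967); D. G. Kelly and S. Sherman, J. Math. Phys. **9**, 466 (1968).

[10] R. B. Griffiths, C. A. Hurst and S. Sherman, J. Math. Phys. **11**, 790 (1970).

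[11] J. van den Berg and C. Maes, Ann. Probab. **22**, 749 (1994).

[12] Y. Chen and R. Eldan, arXiv:2203.04163.

[13] C. M. Newman, J. Stat. Phys. **47**, 695 (1987); V. Dewan and S. Muirhead, arXiv:2102.12123; T. Hutchcroft, arXiv:2106.06400.

[14] R. S. Ellis and C. M. Newman, Z. Wahrsch. Verw. Gebiete **44**, 117 (1978).

[15] M. Aizenman, Commun. Math. Phys. **86**, 1 (1982).

[16] J. L. Lebowitz and O. Penrose, Commun. Math. Phys. **11**, 99 (1968); S. Ott, Commun. Math. Phys. **377**, 675 (2020).

[17] M. Aizenman, D. J. Barsky and R. Fernández, J. Stat. Phys. **47**, 343 (1987).

[18] C. N. Yang, Phys. Rev. **85**, 808 (1952); M. Aizenman, H. Duminil-Copin and V. Sidoravicius, Commun. Math. Phys. **334**, 719 (2015).

[19] M. Aizenman and R. Fernández, J. Stat. Phys. **44**, 393 (1986).

[20] F. Camia, C. Garban and C. M. Newman, Probab. Theory Relat. Fields **160**, 175 (2014).

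[21] Y. R. Pei, arXiv:2612.12311.

[22] H. Duminil-Copin, S. Goswami and A. Raoufi, Commun. Math. Phys. **374**, 891 (2020).

[23] T. D. Lee and C. N. Yang, Phys. Rev. **87**, 410 (1952).

[24] M. Aizenman and R. Graham, Nucl. Phys. B **225**, 261 (1983).

[25] A. D. Sokal, Phys. Lett. A **71**, 451 (1979).

[26] L. Onsager, Phys. Rev. **65**, 117 (1944).
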